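\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks
\numberwithin{equation}{section}

\def\eps{\varepsilon}
\def\qed{\hfill$\square$}
\def\E{{\mathbb E}}
\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}
\def\1{{\mathbf 1}}
\def\o{\omega}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\dv}{\operatorname{div}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lm}[theo]{Lemma}

\title{Hydrodynamic dispersion on percolation clusters.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A tracer diffuses on the infinite percolation cluster of $\Z^d$, $d\geq2$, and is carried by the flow that a pressure gradient drives through the cluster. We prove a quenched invariance principle at every P\'eclet number, and de Gennes' quadratic law for the dispersion coefficient.
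\end{abstract}

\section{Introduction}

Give the edges of $\Z^d$, $d\ge2$, independent and identically distributed conductances $\o(x,y)$ with values in $\{0\}\cup[a,1]$, where $0<a\le 1$. Their law is $Q$ and the corresponding expectation is $\E$. An edge is {\it open} if its conductance is positive. We assume that the probability $p$ of this event exceeds the critical probability of bond percolation. The open edges then form a unique infinite cluster $\CC$, and we put $\theta=Q[0\in\CC]$. We write $Q_0$ and $\E_0$ for probability and expectation given that $0\in\CC$. Bernoulli percolation is the case $a=1$.

Think of $\CC$ as a porous medium through which a fluid is pushed in the direction of a unit vector $e$. A function $\varphi$ on $\CC$ is {\it harmonic} if $\sum_y\o(x,y)(\varphi(y)-\varphi(x))=0$ for all $x\in\CC$. Almost surely there is a harmonic function with $\varphi(x)=e\cdot x+o(|x|)$, and it is unique up to an additive constant, see \cite{AD}. The pressure is $-\varphi$, and the {\it current} is
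\[
j(x,y)=\o(x,y)\,(\varphi(y)-\varphi(x))
\]
on the open edges of $\CC$, and zero elsewhere. The mean current is the vector $J$ with coordinates $\E[j(0,e_k)]$, where $e_1,\dots,e_d$ is the canonical basis. It is equal to $e$ times the effective conductivity. We set $w=J/\theta$.

Let $\kappa>0$ be the P\'eclet number. The {\it tracer} is the continuous time Markov chain $X(t)$ on $\CC$, started at the origin, with generator
\[
\LL u(x)=\sum_{y\sim x}r(x,y)\,(u(y)-u(x)),\qquad r(x,y)=\1_{\o(x,y)>0}+\kappa\, j(x,y)^+ .
\]
The first term of the rate stands for molecular diffusion and the second one for transport by the fluid. The chain is not reversible but, since the fluid is incompressible, it preserves the counting measure on $\CC$.

For $\kappa=0$ we would get the simple random walk on $\CC$. Its annealed invariance principle is in \cite{DFGW}. The quenched one was obtained by V.~Sidoravicius and A.-S.~Sznitman \cite{SS} for $d\ge4$, and by N.~Berger and M.~Biskup \cite{BB} and P.~Mathieu and A.~Piatnitski \cite{MP} for all $d\ge 2$. For $\kappa>0$ we have a lattice version of the model of hydrodynamic dispersion of P.-G.~de Gennes \cite{dG} and J.~Koplik, S.~Redner and D.~Wilkinson \cite{KRW}. A cloud of tracers is expected to spread in a Gaussian way around a point that moves at constant speed. De Gennes argued that, in a fast flow, the spreading is dominated by the time lost in stagnant regions, so that the dispersion coefficient is proportional to the square of the speed.

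To our knowledge neither statement has been proved. Quadratic growth is understood in periodic media, see \cite{BGW}. The limit theorems of G.~Kozma and B.~T\'oth for doubly stochastic walks \cite{KT,T1,T2} require a centred drift that satisfies the $H_{-1}$ condition. For a Brownian motion in an incompressible flow that fills all of $\R^d$, a non-zero mean can be removed by a change of frame, and then \cite{LOY,FK} apply if there is a stationary stream matrix with enough moments. Our medium has holes, which move in the new frame. Besides, in dimension two one does not expect a stationary stream function, and centred flows with the same decay of correlations can be superdiffusive \cite{CHT}. The following result covers every dimension.

\begin{theo}\label{th1}
Let $\kappa>0$ and $v=\kappa w$. For $Q_0$ almost every $\o$, the process
\[
\Big(\eps\big(X(t/\eps^2)-vt/\eps^2\big),\ t\ge0\Big)
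\]
converges in law in the Skorohod topology, as $\eps\to0$, to a Brownian motion. Its covariance matrix $D(\kappa)$ is deterministic and positive definite.
\end{theo}

The {\it backbone} $\BB$ is the graph made of the edges where $j\neq0$ and of their end points. Let $T(\o)$ be the expected time that the tracer needs to reach $\BB$, and let $\tau=\E_0[T]$. This number does not depend on $\kappa$.

\begin{theo}\label{th2}
The number $\tau$ is finite, and it is positive if $p<1$. There is a constant $C$ such that, for all $\kappa>0$ and in the sense of quadratic forms,
\begin{equation}\label{bounds}
2\tau\kappa^2\,w\otimes w\ \le\ D(\kappa)\ \le\ C(1+\kappa^2)\,Id .
\end{equation}
If the law of the conductances has no atom in $[a,1]$, then
\begin{equation}\label{limit}
\lim_{\kappa\to\infty}\kappa^{-2}D(\kappa)=2\tau\,w\otimes w .
\end{equation}
\end{theo}

So for every supercritical $p<1$ the dispersion along the flow is of order $\kappa^2$. The absence of atoms serves only to show that $\BB$ is connected. We do not know this when $a=1$, and in that case we obtain the order (\ref{bounds}) but not the exact constant.

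The proof of Theorem \ref{th1} uses two correctors. The first one is explicit and takes the place of the $H_{-1}$ condition. From P.~Dario's bound on $\varphi$ \cite{Da} we deduce that averages of the centred drift over boxes of side $R$ are at most $R^{-1+o(1)}$, which just fails to give that condition. Because $J\neq0$, a small change of coordinates replaces these boxes by tubes that are elongated along $J$, and averages over tubes are smaller by a power of $R$. The second corrector turns the position into a martingale, as in S.M.~Kozlov's method \cite{Ko}. Sub-linear growth is not enough for it: the tracer covers a distance $R^2$ while it fluctuates by $R$, so we need the corrector to be $o(R)$ on a region of length $R^2$. We first prove this on average, in a frame that moves with the fluid. To go from weak to strong convergence we use the Poincar\'e inequality in small boxes, as in \cite{MP}. A De Giorgi iteration then gives a uniform bound. Iterations of this type were applied to correctors in \cite{FK,ADS}, and the final comparison of scales comes from \cite{BP}.

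{\it Note on the constants:} $C$ and $c$ are positive constants that may vary between occurrences. They may depend on $d$, on the law of the conductances and on the exponents $q$ and $\delta$ below. In section \ref{s:conv} they may also depend on $\kappa$ and $\o$. They never depend on the scale $R$.

\section{Proof of the invariance principle}

A random function of a site or of an edge is {\it stationary} if it commutes with the translations of $\o$. We write $\|\cdot\|_q$ for the norm of $L^q(Q)$, and we say that a stationary function has {\it all moments} if these norms are finite for all $q<\infty$. A {\it flow} is an antisymmetric function on oriented edges. We use the notation
\[
\nabla u(x,y)=u(y)-u(x),\qquad \dv F(x)=\sum_{y\sim x}F(x,y),\qquad \partial_k u=u(\cdot+e_k)-u .
\]
The operator $\partial_k$ and convolution with a function on $\Z^d$ act on flows too, and they preserve the property of being divergence free. For a flow $i$, let
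\[
A[i]u(x)=\frac12\sum_{y\sim x}i(x,y)\,\nabla u(x,y).
\]
With $\bar u(x,y)=(u(x)+u(y))/2$ we have
\begin{equation}\label{Adiv}
A[i]u=\dv(i\,\bar u)\qquad\hbox{if }\dv i=0 .
\end{equation}

We shall use four known facts.
\begin{itemize}
\item[(F1)] The probability that the cluster of the origin is finite and has diameter at least $m$ is at most $Ce^{-cm}$, see \cite{G}, chapter 8.
\item[(F2)] Let $\pi(x)$ be the point of $\CC$ closest to $x$ and, for $x\sim y$, choose a shortest open path between $\pi(x)$ and $\pi(y)$. Ties are broken in a stationary way. Then $|\pi(x)-x|$ and the length of the path have all moments. This follows from the renormalization and chemical distance estimates of \cite{AP}.
\item[(F3)] Almost surely, for all large $N$, every connected set $U\subset\CC\cap[-N,N]^d$ with $|U|\ge(C\log N)^{d/(d-1)}$ has at least $c|U|^{1-1/d}$ open boundary edges, see \cite{BBHK}, Theorem A.1.
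\item[(F4)] For every $q<\infty$,
\[
\big\|\1_{x,y\in\CC}\,\big(\varphi(y)-\varphi(x)-e\cdot(y-x)\big)\big\|_q\le C\log^{1/2}(2+|y-x|).
\]
This is a weak form of Theorem 1 of \cite{Da}.
\end{itemize}

By uniqueness of $\varphi$ the flow $j$ is stationary, and by (F4) it has all moments. Multiply the equation $\dv j=0$ by $\varphi(x)-e\cdot x$ and sum by parts over a large box. The boundary terms are negligible by (F4), and we find $J\cdot e=\sum_k\E[j(0,e_k)\nabla\varphi(0,e_k)]>0$. In particular $J\ne0$.

\subsection{Averages of the current}

Let $\FF(U)$ be the sigma field generated by the conductances of the edges in $U$.

\begin{lm}\label{local}
Let $\xi(x)$ be $\1_{x\in\CC}-\theta$ or one of the functions $j(x,x\pm e_k)\mp J\cdot e_k$. Let $q\ge2$ and $\delta>0$. If $N$ is a deterministic function supported in a cube of side $R\geq 1$, then
\begin{equation}\label{avg}
\Big\|\sum_xN(x)\xi(x)\Big\|_q\le C R^{d-1+\delta}\max|N| .
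\end{equation}
Moreover, for $m\ge1$,
\begin{equation}\label{loc}
\big\|\xi(0)-\E[\xi(0)\,|\,\FF([-m,m]^d)]\big\|_2\le Cm^{-1+\delta}.
\end{equation}
\end{lm}

{\it Proof}: let $\Lambda$ be a cube of side $m$, and let $3\Lambda$ and $5\Lambda$ be its concentric dilates. We first show that
\begin{equation}\label{block}
\Big\|\Big(m^{-d}\sum_{x\in\Lambda}\big|\xi(x)-\E[\xi(x)\,|\,\FF(5\Lambda)]\big|^2\Big)^{1/2}\Big\|_q\le Cm^{-1+\delta}.
\end{equation}
We may assume that $m$ is large. Resample the conductances outside $5\Lambda$ and use primes for the new configuration. By (F1), except on an event of probability at most $Ce^{-cm}$, the clusters $\CC$ and $\CC'$ have the same intersection with $3\Lambda$. Then $h=\varphi-\varphi'$ is harmonic at the points of $\CC$ interior to $3\Lambda$. Test this equation against $\eta^2(h-\min h)$, where $\eta$ is a cut-off function with gradient at most $C/m$. We get the Caccioppoli inequality
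\[
m^{-d}\sum_{x\in\Lambda}\sum_{y\sim x}|j(x,y)-j'(x,y)|^2\le Cm^{-2}\big(\mathop{\rm osc}_{\CC\cap3\Lambda}h\big)^2 .
\]
The linear parts of $\varphi$ and $\varphi'$ cancel in $h$. So (F4), used with a large exponent, bounds the $L^q$ norm of the oscillation by $Cm^\delta$. On the exceptional event we use the moments of $\xi$. This proves (\ref{block}) with $\xi'(x)$ in place of the conditional expectation, and Jensen's inequality gives (\ref{block}) itself.

For $x\in\Lambda$ the box $x+[-5m,5m]^d$ contains $5\Lambda$. Hence (\ref{loc}) follows from (\ref{block}) with $q=2$ and from stationarity.

For (\ref{avg}) we may assume that the cube is dyadic and that $|N|\le1$. For $m=1,2,4,\dots,R$ put $\xi_m(x)=\E[\xi(x)|\FF(5\Lambda)]$, where $\Lambda$ is the dyadic cube of side $m$ containing $x$. By (\ref{block}), $\sum N(\xi-\xi_R)$ has norm at most $CR^{d-1+\delta}$. Split $\sum N(\xi_m-\xi_{m/2})$, with $\xi_{1/2}=0$, according to the cubes of side $m$. We get $(R/m)^d$ centred variables of norm at most $Cm^{d-1+\delta}$, which can be divided into a bounded number of independent families. By the Marcinkiewicz--Zygmund inequality their sum has norm at most $C(R/m)^{d/2}m^{d-1+\delta}$. Since $d\ge2$, summing over $m$ gives (\ref{avg}). \qed

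\subsection{The first corrector}

\begin{prop}\label{first}
There are a random function $f:\Z^d\to\R^d$ with $f(0)=0$, and a stationary $\R^d$-valued flow $G$ carried by the open edges of $\CC$, such that $Y(x)=x+f(x)$ satisfies
\begin{equation}\label{AY}
A[j]Y=w+\dv G\qquad\hbox{on }\CC .
\end{equation}
The flow $G$ has all moments, $\nabla f$ is a limit in every $L^q$ of gradients of stationary functions with all moments, and $f(x)=O(|x|^{1/4})$ almost surely.
\end{prop}

{\it Proof}: let
\[
b(x)=\frac12\sum_{y\sim x}j(x,y)(y-x)-w\1_{x\in\CC}.
\]
The coordinates of $b$ are linear combinations of the functions of Lemma \ref{local}. We want $b+A[j]f$ to be a divergence. Until Step 4 we allow flows on all the edges of $\Z^d$.

The scale $R$ runs over the powers of $2$. A family of stationary functions indexed by $R$ is called {\it negligible} if they are the divergences of stationary flows whose $L^q$ norms are at most $C_qR^{-c_q}$, with $c_q>0$ for every $q<\infty$.

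We shall use an elementary fact, which is proved by averaging over one coordinate at a time. If $h$ is supported in a cube of side $R$ and has sum zero, then
\begin{equation}\label{prim}
h=\sum_k\partial_kN_k,\qquad \max|N_k|\le CR\max|h|,
\end{equation}
where the $N_k$ are supported in the same cube and depend linearly on $h$.

{\bf Step 1}: definition of $f$. Let $K$ be the convolution of $\1_{[0,1)^d}$ with a smooth compactly supported probability density on $\R^d$. Put $K_R(z)=R^{-d}K(z/R)$ and $h_R=K_R-K_{2R}$. For every $z\in\R^d$, the sum of $K_R(x+z)$ over $x\in\Z^d$ is one, so that of $h_R(x+z)$ is zero. By (\ref{avg}), $K_R*b$ tends to $0$. Therefore, in every $L^q$,
\begin{equation}\label{LP}
b=(b-K_1*b)+\sum_Rh_R*b .
\end{equation}
With $\ell=R^{6/5}$, define
\[
g_R(z)=\int_0^\ell\Big(1-\frac s\ell\Big)h_R(z+sJ)\,ds,\qquad
\tilde h_R(z)=\frac1\ell\int_0^\ell h_R(z+sJ)\,ds .
\]
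An integration by parts shows that the derivative of $g_R$ along $J$ is
\begin{equation}\label{Jg}
J\cdot Dg_R=\tilde h_R-h_R .
\end{equation}
Let $f_R=g_R*b$. Applying (\ref{avg}) for each $s$, we get
\begin{equation}\label{fR}
\|f_R\|_q\le CR^{1/5+\delta},\qquad\|\nabla f_R\|_q\le CR^{-4/5+\delta}.
\end{equation}
We set $f(x)=\sum_R(f_R(x)-f_R(0))$. Use the first bound for $R\le|x|$ and the second one for $R>|x|$. This gives $\|f(x)\|_q\le C|x|^{1/5+\delta}$. Since $q$ is arbitrary, the Borel--Cantelli lemma shows that $f(x)=O(|x|^{1/4})$.

{\bf Step 2}: $\tilde h_R*b$ is negligible. Apply (\ref{prim}) to $h_R(\cdot+sJ)$, and call the resulting functions $N^s_k$. Fix $k$ and let $Z_s=(N_k^s*b)(0)$. We have to bound the mean of $Z_s$ over $s\in[0,\ell]$.

The variable $Z_s$ is centred, and $\|Z_s\|_q\le CR^\delta$ by (\ref{avg}). Let $m=R^{11/10}$, and let $Z_s'$ be the conditional expectation of $Z_s$ given the conductances within distance $Cm$ of $sJ$. By (\ref{loc}), $\|Z_s-Z_s'\|_2\le CRm^{-1+\delta}$. Since $J\ne0$, the variables $Z'_s$ and $Z'_{s'}$ are independent as soon as $|s-s'|\ge Cm$. Hence, for small $\delta$,
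\[
\Big\|\frac1\ell\int_0^\ell Z_s\,ds\Big\|_2\le CRm^{-1+\delta}+CR^\delta(m/\ell)^{1/2}\le CR^{-1/30}.
\]
The norm of the same variable in $L^{2q}$ is at most $CR^\delta$ for every $\delta>0$. By interpolation, its norm in $L^q$ is bounded by a negative power of $R$.

{\bf Step 3}: $A[j]f_R+h_R*b$ is negligible. We identify $J$ with the constant flow $J\cdot(y-x)$ and write $j$ as a sum of three divergence free flows:
\[
j=J+K_R*(j-J)+(j-K_R*j).
\]

The operator $A[J]$ is a centred difference approximation of $J\cdot D$. Thus the restriction to $\Z^d$ of $(A[J]-J\cdot D)h_R(\cdot+sJ)$ is bounded by $CR^{-d-3}$, and it has sum zero. By (\ref{prim}), its convolution with $b$ is the divergence of a flow of norm at most $CR^{-2}$. Integrating over $s$ costs a factor $\ell$. In view of (\ref{Jg}) and Step 2, $A[J]f_R+h_R*b$ is negligible.

The second flow has norm at most $CR^{-1+\delta}$, by (\ref{avg}). So $A[K_R*(j-J)]f_R$ is negligible by (\ref{Adiv}) and (\ref{fR}).

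For the third flow, apply (\ref{prim}) to $\1_{\{0\}}-K_1$ and to each $h_{R'}$ with $R'<R$, and convolve with $j-J$. We obtain $j-K_R*j=\sum_k\partial_ki_k$, where the flows $i_k$ are stationary and divergence free. By (\ref{avg}), $\|i_k\|_q\le CR^\delta$. Let $i_k'=i_k+\partial_ki_k$ be the translate of $i_k$. Then
\[
A[\partial_ki_k]f_R=\partial_k\big(A[i_k]f_R\big)-A[i_k']\,\partial_kf_R .
\]
The first term on the right is a divergence, and so is the second one by (\ref{Adiv}). Both flows involve only the gradient of $f_R$. By (\ref{fR}) and H\"older's inequality their norms are at most $CR^{-4/5+2\delta}$.

{\bf Step 4}: return to the cluster. The first term in (\ref{LP}) is a divergence by (\ref{prim}). Summing Step 3 over $R$, we obtain a stationary flow $G_0$ with all moments such that $b+A[j]f=\dv G_0$ on $\Z^d$. For each edge $\{x,y\}$, send the amount $G_0(x,y)$ along the chosen open path from $\pi(x)$ to $\pi(y)$. Let $G$ be the sum of these flows. It has all moments by (F2). Its divergence at $z\in\CC$ is the sum of $\dv G_0$ over $\pi^{-1}(z)$. As $b+A[j]f$ vanishes outside $\CC$, this sum is $\dv G_0(z)$, and (\ref{AY}) follows. \qed

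\subsection{The second corrector}\label{s:constr}

{\bf The environment seen from the tracer}: from now on, gradients and flows are taken on the open edges of $\CC$ unless we say otherwise. For stationary flows we put
\[
\langle F,F'\rangle=\frac12\E_0\Big[\sum_{y}F(0,y)F'(0,y)\Big].
\]
Then $\E_0[u\dv F]=-\langle\nabla u,F\rangle$ when $u$ and $F$ are stationary and square integrable. With $\sigma=1+\kappa|j|/2$, the generator and its adjoint for the counting measure are
\[
\LL u=\dv(\sigma\nabla u)+\kappa A[j]u,\qquad\LL^*u=\dv(\sigma\nabla u)-\kappa A[j]u .
\]
The operator $\LL^*$ generates the chain with rates $r(y,x)$. The rates have all moments, so they are almost surely $o(|x|)$ and neither chain explodes. It follows that $Q_0$ is invariant for the environment seen from the tracer. An invariant event is unchanged by a shift along any open edge. So $Q_0$ is ergodic, just as for $\kappa=0$, see \cite{DFGW}, Lemma 4.9.

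\medskip
{\bf Definition of $\chi$}: by (\ref{AY}),
\begin{equation}\label{LY}
\LL Y=v+\dv G^+,\qquad\LL^*Y=-v+\dv G^-,\qquad G^\pm=\sigma\nabla Y\pm\kappa G .
\end{equation}
The flows $G^\pm$ have all moments. For $\lambda>0$, the resolvent of the environment process provides a stationary solution $u_\lambda$, with all moments, of $\lambda u_\lambda-\LL u_\lambda=\dv G^+$. Since $A[j]$ is antisymmetric, the component of $u_\lambda$ in any fixed direction satisfies
\[
\lambda\E_0[u_\lambda^2]+\langle\sigma\nabla u_\lambda,\nabla u_\lambda\rangle=-\langle G^+,\nabla u_\lambda\rangle .
\]
So $\sqrt\sigma\,\nabla u_\lambda$ is bounded in $L^2$, and it converges weakly along a sequence $\lambda\to0$. The limit of $\nabla u_\lambda$ has sum zero around every closed path of $\CC$. It is therefore the gradient of a function $\chi:\CC\to\R^d$ with $\chi(0)=0$. As $r\le2\sigma$ and $\lambda u_\lambda\to0$, we can pass to the limit:
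\begin{equation}\label{chi}
\LL\chi=-\dv G^+,\qquad\langle\sigma\nabla\chi,\nabla\chi\rangle\le-\langle G^+,\nabla\chi\rangle ,
\end{equation}
where the inequality holds for the component in any direction.

We extend $\chi$ to $\Z^d$ by $\hat\chi=\chi\circ\pi$. By (F2) and H\"older's inequality, summation along the chosen paths is a bounded map from stationary flows in $L^2$ to stationary flows on $\Z^d$ in $L^{3/2}$. The gradient of $\hat\chi$ on $\Z^d$ is thus in $L^{3/2}$. It has mean zero, since it is a weak limit of the gradients of the stationary functions $u_\lambda\circ\pi$.

\medskip
{\bf The martingale}: let $\Phi=Y+\chi$. By (\ref{LY}) and (\ref{chi}) we have $\LL\Phi=v$. So $M(t)=\Phi(X(t))-vt$ is a square integrable martingale for almost every $\o$. For $\xi\in\R^d$, the bracket of $\xi\cdot M$ is the integral along the path of
\[
\sum_yr(x,y)\,(\xi\cdot\nabla\Phi(x,y))^2 ,
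\]
which is a stationary integrable function of $x$. By the ergodic theorem, the bracket divided by $t$ converges almost surely to
\begin{equation}\label{D}
\xi\cdot D(\kappa)\xi=2\,\langle\sigma\,\xi\cdot\nabla\Phi,\ \xi\cdot\nabla\Phi\rangle .
\end{equation}
Here the antisymmetric part of $r$ drops out by stationarity. The same argument, restricted to the edges where $|\nabla\Phi|$ exceeds a large constant, gives the Lindeberg condition. By the martingale invariance principle, \cite{He} Theorem 5.1, for almost every $\o$ the process $\eps M(\cdot/\eps^2)$ converges to a Brownian motion with covariance $D(\kappa)$.

If (\ref{D}) vanishes, then $\xi\cdot\Phi\circ\pi$ is constant on $\Z^d$. Its increment in the direction $e_k$ has mean $\xi\cdot e_k$, so $\xi=0$. Thus $D(\kappa)$ is positive definite.

\subsection{The second corrector is negligible}\label{s:conv}

Consider the moving cylinders
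\[
\Pi_R=\{(t,x)\in\R\times\Z^d\ ;\ |t|\le R^2,\ |x-vt|\le R\},
\]
equipped with the product of the Lebesgue and counting measures. Let $H(R)$ be the maximum of $|\chi(x)|$ over the points $(t,x)\in\Pi_R$ with $x\in\CC$.

\begin{prop}\label{sub}
$Q_0$ almost surely, $H(R)=o(R)$.
\end{prop}

Theorem \ref{th1} follows from this. Indeed $f=O(R^{1/2})$ on $\Pi_R$. So, for any fixed $L$, the processes $X(t)-vt$ and $M(t)$ differ by $o(1/\eps)$ up to and including the time when $(t,X(t))$ leaves $\Pi_{L/\eps}$. Fix $t_0<L^2$. If $|M|\le L/(2\eps)$ on $[0,t_0/\eps^2]$ and $\eps$ is small, the exit cannot occur in this interval. The limiting probability of that event tends to $1$ as $L\to\infty$.

We turn to the proof of the Proposition. We treat one coordinate of $\chi$ at a time, and keep the notation $\chi$, $G^+$ for that coordinate. It suffices to let $R$ run over the powers of $2$.

\medskip
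{\bf Ergodic averages}: let $Z$ be stationary and integrable, and let $\eta$ be continuous with compact support in $\R\times\R^d$. Then, almost surely for all such $\eta$,
\begin{equation}\label{erg}
R^{-d-2}\int\sum_{x\in\Z^d}\eta\Big(\frac t{R^2},\frac{x-vt}R\Big)Z(x)\,dt\ \longrightarrow\ \E[Z]\int\eta .
\end{equation}
To see this, decompose $x$ into its components $x_\parallel$ and $x_\perp$ along and across $v$. After integration in $t$, the weight of $x$ is $R^{-d-1}(\tilde\eta(x_\parallel/R^2,x_\perp/R)+o(1))$, with $\tilde\eta$ continuous. It vanishes unless $|x_\parallel|\le CR^2$ and $|x_\perp|\le CR$. By approximation and inclusion-exclusion it is enough to treat the case where $\tilde\eta$ is the indicator of a box with a corner at the origin. This is the ergodic theorem along an increasing sequence of convex sets, see \cite{Kr}, chapter 6.

\medskip
{\bf Test functions that follow the fluid}: for a function $\eta(s,z)$ with compact support in $z$, and for $x\in\CC$, we write
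\[
\eta_R(t,x)=\eta\Big(\frac t{R^2},\frac{Y(x)-vt}R\Big).
\]
We only use times $t=O(R^2)$. Then the second argument differs from $(x-vt)/R$ by $O(R^{-1/2})$, so (\ref{erg}) also holds with $\eta_R$. Let $W\ge1$ be a stationary function with all moments that bounds $(1+\sigma+|\nabla Y|+|G^+|+|G^-|)^4$ on the edges at $x$. For smooth $\eta$, Taylor's formula and (\ref{LY}) give
\[
(\partial_t-\LL^*)\eta_R=-\frac1R(D\eta)_R\cdot\dv G^-+\frac1{R^2}\Big((\partial_s\eta)_R-(D^2\eta)_R:\Gamma+O\big(\|\eta\|_{C^3}W/R\big)\Big).
\]
Here $D$ is the gradient in $z$, and $\Gamma(x)=\frac12\sum_yr(y,x)\,\nabla Y(x,y)\otimes\nabla Y(x,y)$. The error vanishes outside a distance $O(R^{1/2})$ from the rescaled support of $\eta$. The benefit of the first corrector is that the term of order $1/R$ can be summed by parts. For any function $u$ on $\CC$ we obtain
\begin{align}
\frac d{dt}\sum_x\eta_Ru={}&\sum_x\eta_R\,\LL u+\frac1R\sum_{\rm edges}G^-\cdot\nabla\big(u\,(D\eta)_R\big)\notag\\
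&+\frac1{R^2}\sum_xu\,\Big((\partial_s\eta)_R-(D^2\eta)_R:\Gamma+O\big(\|\eta\|_{C^3}W/R\big)\Big).\label{weak}
\end{align}

\medskip
{\bf Convergence on average}:

\begin{lm}\label{mean}
Almost surely, the mean of $|\hat\chi|$ over $\Pi_R$ is $o(R)$.
\end{lm}

{\it Proof}: extend $\hat\chi$ to $\R^d$ by multilinear interpolation and put
\[
u^R(s,z)=R^{-1}\hat\chi(vR^2s+Rz)-\alpha_R ,
\]
where the constant $\alpha_R$ is chosen below. By (\ref{erg}), $Du^R$ is bounded in $L^{3/2}_{loc}(\R\times\R^d)$ and tends weakly to $0$.

{\bf Step 1}: evolution of local means. Let $\zeta\ge0$ be a non-zero smooth function with compact support in $\R^d$. Put $u=\chi/R-\alpha_R$ and
\[
m_\zeta(s)=R^{-d}\sum_{x\in\CC}\zeta_R(R^2s,x)\,u(x),\qquad n_\zeta(s)=R^{-d}\sum_{x\in\CC}\zeta_R(R^2s,x).
\]
By (\ref{avg}) and the Borel--Cantelli lemma, for any fixed $\rho>0$ the density of $\CC$ tends to $\theta$ uniformly over the cubes of side $\rho R$ at distance $O(R^2)$ from the origin. Hence $n_\zeta\to\theta\int\zeta$ locally uniformly in $s$.

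Thus $m_\zeta/n_\zeta$ is an average of $u^R(s,\cdot)$ with bounded weights. If $B$ is an open cube that contains the support of $\zeta$, the Poincar\'e inequality gives, for large $R$,
\begin{equation}\label{poin}
\big\|u^R(s,\cdot)-m_\zeta(s)/n_\zeta(s)\big\|_{L^{3/2}(B)}\le C\,{\rm diam}(B)\,\|Du^R(s,\cdot)\|_{L^{3/2}(B)} .
\end{equation}
The constant does not change if $\zeta$ and $B$ are translated and dilated together.

Now use (\ref{weak}) with $\LL u=-R^{-1}\dv G^+$. Sum the first term by parts, and expand $\nabla\zeta_R$ and $\nabla(D\zeta)_R$ to first order. The result is
\begin{equation}\label{mprime}
m_\zeta'(s)=R^{-d}\sum_x\Big((D\zeta)_R\cdot Z_1+u\,(D^2\zeta)_R:Z_2+O\big(W(1+|u|)/R\big)\Big),
\end{equation}
where the sum is over the points of $\CC$ within distance $CR$ of $vR^2s$. The functions $Z_1$ and $Z_2$ are stationary and independent of $R$. The first is a sum of products $G^+\nabla Y$ and $G^-\nabla\chi$, so it is integrable. The second is made of $\Gamma$ and of products $G^-\otimes\nabla Y$, so it has all moments.

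{\bf Step 2}: compactness. Fix one function $\zeta_0$, and choose $\alpha_R$ so that $m_{\zeta_0}(0)=0$. Combining (\ref{mprime}), (\ref{poin}) and H\"older's inequality with exponents $3/2$ and $3$, we get $|m_{\zeta_0}'|\le\beta_R(1+|m_{\zeta_0}|)$. By (\ref{erg}) the functions $\beta_R$ are bounded in $L^1_{loc}(\R)$. Gronwall's lemma shows that $m_{\zeta_0}$ is locally bounded, uniformly in $R$. Then $u^R$ is bounded in $L^{3/2}_{loc}$, by (\ref{poin}). Going back to (\ref{mprime}), every $m_\zeta$ is bounded in $W^{1,1}_{loc}(\R)$, hence relatively compact in $L^1_{loc}(\R)$.

Cut a bounded part of $\R^d$ into cubes of side $\rho$, and place a rescaled copy $\zeta$ of one bump function in each of them. By (\ref{poin}), for large $R$ the function equal to $m_\zeta/n_\zeta$ on each cube is within $C\rho$ of $u^R$ in $L^1_{loc}$. For fixed $\rho$ these approximations form a relatively compact family. As $\rho$ is arbitrary, $(u^R)$ is relatively compact in $L^1_{loc}$, and by interpolation in $L^{5/4}_{loc}$.

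{\bf Step 3}: the limits are constant. Let $u^\infty$ be the limit of a subsequence. It does not depend on $z$, because $Du^R$ tends weakly to $0$. By (\ref{erg}), the rescaled versions of $\1_\CC$ and $Z_2$ converge weakly in $L^5_{loc}$ to their means. So $m_\zeta$ converges to $\theta u^\infty\int\zeta$, and the right-hand side of (\ref{mprime}) converges in the sense of distributions to
\[
\E[Z_1]\cdot\int D\zeta+u^\infty(s)\,\E[Z_2]:\int D^2\zeta=0 .
\]
Therefore $u^\infty$ does not depend on $s$ either.

Let $\mu_R$ be the mean of $\hat\chi$ over $\Pi_R$. We have shown that the mean of $|\hat\chi-\mu_R|$ over $\Pi_{2R}$ is $o(R)$. In particular $\mu_{2R}-\mu_R=o(R)$. Summing over the scales gives $\mu_R=o(R)$, and the Lemma follows. \qed

\medskip
{\bf Uniform convergence}: we first record a consequence of (F3). Let $U\subset\CC$ be non-empty, within distance $CR^2$ of the origin, and such that $|U|\le CR^d$. For large $R$, it has at least $cR^{-1}(|U|/R^d)^{-1/2d}|U|$ open boundary edges. It is enough to check this when $U$ is connected. If (F3) does not apply, then $|U|$ is at most a power of $\log R$ and one boundary edge suffices. Cheeger's inequality now shows that any function $g$ supported in $U$ satisfies
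\begin{equation}\label{FK}
\sum_xg^2\le CR^2\,(|U|/R^d)^{1/d}\sum_{\rm edges}(\nabla g)^2 .
\end{equation}

Fix $\gamma\in(0,1)$; constants may now depend on it. We claim that for all large $R$,
\begin{equation}\label{rec}
H(R)\le\gamma\,(H(4R)+R).
\end{equation}
Write $S=H(4R)+R$. For $n\ge0$ let $k_n=\gamma S(1-2^{-n-1})$ and $\rho_n=2+2^{-n}$. Let
\[
E_n=\{(t,x)\in\Pi_{\rho_nR}\ ;\ x\in\CC,\ \chi(x)>k_n\},\qquad y_n=R^{-d-2}|E_n| .
\]
Lemma \ref{mean} shows that $y_0\to0$ as $R\to\infty$.

We only consider $n\le(\log\log R)^2$, so that $2^{-n}R$ is much larger than $R^{1/2}$. We can then choose a smooth $\eta$ with values in $[0,1]$ and $\|\eta\|_{C^3}\le C^{n+1}$, such that $\eta_R=1$ on $\Pi_{\rho_{n+1}R}$ and all the sites that contribute to (\ref{weak}) belong to $\Pi_{\rho_nR}$. Let $u=(\chi-k_n)^+/S$, which is at most $1$ on $\Pi_{4R}$, and
\[
{\cal E}(t)=\sum_{{\rm edges}\ \{x,y\}}\big(\eta_R(t,x)^2+\eta_R(t,y)^2\big)\,\nabla u(x,y)^2 .
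\]
We have $u(y)^2-u(x)^2\ge2u(x)\nabla\chi(x,y)/S+\nabla u(x,y)^2$, and $r\ge1$ on open edges. With (\ref{chi}) this gives
\[
\sum_x\eta_R^2\,\LL(u^2)\ge{\cal E}(t)+\frac2S\sum_{\rm edges}G^+\,\nabla(\eta_R^2u).
\]
Apply (\ref{weak}) to $\eta^2$ and $u^2$. On an edge $\{x,y\}$, both $|\nabla(\eta_R^2u)|$ and $|\nabla(u^2(D(\eta^2))_R)|$ are at most
\[
C^{n+1}\big(\eta_R(t,x)\,|\nabla u|+u(y)\,|\nabla Y|/R\big).
\]
This vanishes unless $u>0$ at one of the end points. Since $S\ge R$, Young's inequality yields
\[
\frac d{dt}\sum_x\eta_R^2u^2\ge\frac12{\cal E}(t)-\frac{C^{n+1}}{R^2}\sum_xW(x)\1_{(t,x)\in E_n}.
\]
Integrate from $t$ to $+\infty$. Use H\"older's inequality, and (\ref{erg}) for $W^q$. The function $g=\eta_Ru$ then satisfies
\begin{equation}\label{cacc}
\sup_t\sum_xg^2+\int\sum_{\rm edges}(\nabla g)^2\,dt\le C^{n+1}R^d\,y_n^{1-1/q}.
\end{equation}

Let $\tilde g=(g-\gamma2^{-n-3})^+$. By (\ref{cacc}), at each time its support has at most $C^{n+1}R^dy_n^{1-1/q}$ points. On $E_{n+1}$ we have $\tilde g\ge\gamma2^{-n-3}$. Apply (\ref{FK}) to $\tilde g$ at each time, integrate, and use (\ref{cacc}) again:
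\[
y_{n+1}\le C^{n+1}\,y_n^{(1-1/q)(1+1/d)} .
\]
We take $q=d+2$, so that the exponent is some $\nu>1$. Once $y_0$ is small enough, this recursion implies $y_n\le2^{-\nu^n}$. For large $R$ it follows that $y_n<R^{-d-2}$ for some admissible $n$.

If we had $\chi(x)>\gamma S$ for some $(t,x)\in\Pi_R$, then every $E_n$ would contain $[t,t+1]\times\{x\}$, and $y_n$ would be at least $R^{-d-2}$. So $\chi\le\gamma S$ on $\Pi_R$. The same argument applies to $-\chi$, and (\ref{rec}) is proved.

Finally, $H(R)$ is at most the sum of $|\nabla\hat\chi|$ over a box of side $CR^2$, so $H(R)=O(R^{2d})$. If $\gamma\le4^{-2d-1}$, we can therefore iterate (\ref{rec}) over the scales $R,4R,16R,\dots$ and the remainder tends to $0$. This gives $H(R)\le\gamma R\sum_{k\ge0}(4\gamma)^k\le2\gamma R$ for large $R$. Proposition \ref{sub} and Theorem \ref{th1} are proved. \qed

\section{Proof of the quadratic law}

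We fix a unit vector $\xi$ and use the letters $Y$, $G$, $\chi$, $\Phi$ and $w$ for the components along $\xi$. Recall that $Y$ and $G$ do not depend on $\kappa$. We write $\|F\|^2=\langle F,F\rangle$ and $\|F\|_\sigma^2=\langle\sigma F,F\rangle$. By (\ref{D}), $\xi\cdot D(\kappa)\xi=2\|\nabla\Phi\|_\sigma^2$.

\subsection{Upper and lower bounds}

{\bf A variational formula for $\tau$}: let $\UU$ be the space of bounded stationary functions that vanish on $\BB$. At a point outside $\BB$, the generator is $\dv\nabla$. Let $T_\lambda(x)$ be the expectation of $\int_0^Se^{-\lambda t}dt$ for the tracer started at $x$, where $S$ is now the hitting time of $\BB$. This function belongs to $\UU$ and solves $\lambda T_\lambda-\dv\nabla T_\lambda=1$ outside $\BB$. Hence it maximizes $2\E_0[u]-\|\nabla u\|^2-\lambda\E_0[u^2]$ over $\UU$, and the maximum is $\E_0[T_\lambda]$. Taking the supremum over $\lambda>0$, we get
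\begin{equation}\label{tau}
\tau=\sup_{u\in\UU}\big(2\E_0[u]-\|\nabla u\|^2\big).
\end{equation}

\medskip
{\bf The lower bound}: outside $\BB$, the equation $\LL\Phi=\kappa w$ reads $\dv\nabla\Phi=\kappa w$. So $\langle\nabla u,\nabla\Phi\rangle=-\kappa w\,\E_0[u]$ for $u\in\UU$. Expanding $\|\nabla\Phi+\kappa w\nabla u\|^2\ge0$ and using (\ref{tau}), we find
\[
\|\nabla\Phi\|_\sigma^2\ge\|\nabla\Phi\|^2\ge\kappa^2w^2\tau .
\]
This is the first inequality in (\ref{bounds}). With $\xi=e$ it shows that $\tau$ is finite. If $p<1$, then with positive probability the origin belongs to $\CC$ and has a single open edge. That edge carries no current, so $\tau>0$.

\medskip
{\bf The upper bound}: we have $\|\nabla Y\|_\sigma^2\le C(1+\kappa)$. By (\ref{LY}) and (\ref{chi}),
\begin{equation}\label{en}
\|\nabla\chi\|_\sigma^2\le-\kappa\,\langle G,\nabla\chi\rangle+\|\nabla Y\|_\sigma\|\nabla\chi\|_\sigma .
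\end{equation}
Therefore $\|\nabla\chi\|_\sigma\le C(1+\kappa)$, and the second inequality in (\ref{bounds}) follows.

\subsection{The exact constant}

We now assume that the law of the conductances has no atom in $[a,1]$.

\begin{lm}\label{conn}
The graph $\BB$ is almost surely connected.
\end{lm}

Let us first deduce (\ref{limit}). Put $F_\kappa=\nabla\chi/\kappa$. Since $\|\nabla Y\|_\sigma=o(\kappa)$, it suffices to prove that $L=\limsup\|F_\kappa\|_\sigma^2$ is at most $w^2\tau$. Take a sequence $\kappa\to\infty$ along which the upper limit is attained and $F_\kappa$ converges weakly to some $F$. Then $\|F\|^2\le L$, and $L\le-\langle G,F\rangle$ by (\ref{en}). Hence
\[
L\le-2\langle G,F\rangle-\|F\|^2 .
\]
We have $\langle|j|F_\kappa,F_\kappa\rangle\le C/\kappa$, so $F$ vanishes on the edges of $\BB$. Moreover $F$ has sum zero around closed paths. By Lemma \ref{conn}, there is a unique function $u$ on $\CC$ that vanishes on $\BB$ and has gradient $F$. By uniqueness, $u$ is stationary. Its truncations $u_n=(-n)\vee(u\wedge n)$ belong to $\UU$, and $\nabla u_n\to F$ in $L^2$ by dominated convergence.

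Outside $\BB$, equation (\ref{AY}) reduces to $\dv G=-w$. So $\langle G,\nabla u_n\rangle=w\,\E_0[u_n]$, and (\ref{tau}) gives
\[
L\le\lim_n\big(-2w\,\E_0[u_n]-\|\nabla u_n\|^2\big)\le w^2\tau .
\]
This proves (\ref{limit}).

\medskip
{\bf Proof of Lemma \ref{conn}}: for an open edge $\{x,y\}$ of $\CC$, let $\psi$ be the potential of a unit current from $x$ to $y$:
\[
-\dv(\o\nabla\psi)=\1_{\{x\}}-\1_{\{y\}},\qquad 0=\psi(y)\le\psi\le\psi(x)\le1/\o(x,y).
\]
It is obtained as the limit of the corresponding potentials on finite connected subgraphs that increase to $\CC$.

{\bf Step 1}: almost surely, if $j(x,y)\ne0$, then $\nabla\psi$ vanishes on every open edge of $\CC$ that carries no current.

Add $t$ to the conductance of $\{x,y\}$, keeping it in $[a,1]$. The function
\[
\varphi-\frac{t\,(\varphi(x)-\varphi(y))}{1+t\,\psi(x)}\ \psi
\]
is harmonic for the new conductances, and it differs from $\varphi$ by a bounded function. So it is the new potential, whenever the latter is unique.

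Fix a second edge $\{x',y'\}$. Consider the event that both edges are open edges of $\CC$, that the potential exists and is unique, and that
\[
j(x,y)\ne0,\qquad j(x',y')=0,\qquad\nabla\psi(x',y')\ne0 .
\]
If it occurs, the formula above shows that the current through $\{x',y'\}$ is non-zero for every $t\ne0$. Given the other conductances, the event therefore occurs for at most one value of $\o(x,y)$. As there are no atoms, it has probability zero.

{\bf Step 2}: every component of $\BB$ is infinite. Indeed, since $\dv j=0$, one can follow the current for ever, and $\varphi$ increases strictly along the way.

Suppose that $\BB$ is not connected. Since $\CC$ is connected, some path of open edges without current joins a point $x$ of one component to a different component $\BB'$. Choose $y$ with $j(x,y)\ne0$. By Step 1, $\psi$ attains its maximum $\psi(x)$ at a point of $\BB'$. By the maximum principle, $\psi$ is constant on the component of $\CC\setminus\{x,y\}$ that contains $\BB'$.

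This component is infinite, and it is the only infinite one, because uniqueness of the infinite cluster survives the closing of finitely many edges. So $\psi$ is constant outside a finite set. We may then sum $\sum_{\rm edges}\o\,\nabla\psi\,\nabla\varphi$ by parts in two ways. The equation for $\varphi$ gives $0$, and the equation for $\psi$ gives $\varphi(x)-\varphi(y)$. This contradicts $j(x,y)\neq0$. The proofs of the Lemma and of Theorem \ref{th2} are complete. \qed

\end{document}
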